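\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\EE{\mathbb E}\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\RR{\mathbb R}\def\FF{\mathbb F}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\sC{{\mathcal C}}\def\sD{{\mathcal D}}\def\sE{{\mathcal E}}\def\sF{{\mathcal F}}
\def\sS{{\mathcal S}}\def\sY{{\mathcal Y}}\def\sZ{{\mathcal Z}}
\def\1{{\mathbf 1}}
\DeclareMathOperator{\fr}{fr}

\begin{document}

\title[Girsanov Transform for Sub-Diffusions]{A Short Proof of the Structure-Preserving Girsanov Theorem for Sub-Diffusions}
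\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang and Chen proved that a Girsanov transform turns a sub-diffusion with drift into a sub-diffusion with the original law, and that this property singles out one martingale measure in their Black--Scholes model.
We give short proofs of both results under the original hypotheses.
The subordinator is treated as information available at time zero.
Its law is then untouched by a density process that starts at one, and it is independent of every Brownian motion of the filtration.
Uniqueness follows by running the transform backwards.
Neither calculus for jump processes nor martingale representation is needed.
We also show that the enlarged filtration in the uniqueness statement cannot always be replaced by the natural one, and we determine exactly when it can.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:1}

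In the model of Black and Scholes \cite{BS}, an option is priced under a measure that makes the discounted stock price a martingale.
Girsanov's theorem provides this measure.
It also shows that the driving noise is again a Brownian motion, which is why prices can be computed.

To describe markets in which trading pauses, Magdziarz \cite{Mag} ran the stock price on the clock of an inverse stable subordinator.
Zhang and Chen \cite{ZC} allow a general clock and adapted coefficients.
Let $L$ be the inverse of a strictly increasing subordinator $S$, let $B$ be an independent Brownian motion, and let $a\geq 0$.
Write $\ell_t:=L_{(t-a)^+}$.
For one stock, their model is
$$
d\sS_t=\sS_t\left(r_t\,dt+\bar\mu_t\,d\ell_t+\sigma_t\,dX_t\right),\qquad X_t:=B_{\ell_t}.
$$
The process $X$ is called a sub-diffusion.

The main theorem of \cite{ZC} is a structure-preserving Girsanov theorem \cite[Theorem~3.1]{ZC}.
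Under the measure $\QQ^*$ that removes the drift from $Y=X+\int b\,d\ell$, the process $Y$ is once more a Brownian motion run by an independent clock, and the clock keeps its law.
Together with a uniqueness statement, this identifies the pricing measure of the model \cite[Theorem~4.2]{ZC}.
The proof in \cite{ZC} first applies the theorems of Girsanov and L\'evy to obtain the new Brownian motion.
It then recovers the law of $S$ and the independence from a martingale problem, using It\^o's formula with jumps, the L\'evy system of $S$ and Girsanov's theorem for purely discontinuous martingales.
Uniqueness is derived there from a martingale representation theorem for sub-diffusions.
We know of no other proof of these results.

This paper does three things.
\begin{enumerate}
\item[(i)] We prove \cite[Theorem~3.1]{ZC} with continuous martingales alone (Theorem~\ref{T:G}).
We keep the first step of \cite{ZC} and replace the martingale problem by one observation.
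In the enlarged filtration, $S$ is known at time zero.
At that time the density equals one, and a Brownian motion is independent of what is known at time zero.

\item[(ii)] We prove uniqueness by applying the same transform with the opposite sign (Theorem~\ref{T:U}).
A competing measure turns out to be dominated by $\QQ^*$, and so equals it.
This gives \cite[Theorems~3.7, 3.8 and~4.2]{ZC} without martingale representation.

\item[(iii)] In \cite[Theorem~4.2]{ZC} the discounted prices are required to be martingales in the enlarged filtration.
A variant, \cite[Theorem~3.12]{ZC}, asserts uniqueness when the martingale property is assumed only in the natural filtration.
We give a counterexample to this variant, and a necessary and sufficient condition for it to hold (\S\ref{S:4.3}).
This part is not needed for (i) and (ii).
\end{enumerate}

Our ingredients are classical.
A Brownian motion run by an independent continuous clock is an Ocone martingale \cite{Oc}.
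Vostrikova and Yor \cite{VY} studied the invariance of the laws of such martingales under Girsanov transforms whose integrands depend on the clock; this is the closest earlier work.
Filtrations that contain the whole clock at time zero are used by Di Nunno and Karlsen \cite{DK}, who also consider changes of measure, and in \cite{DHKV}.
Conditioning on the clock is also the method of \cite{AA}, which treats the fixed-time laws of Brownian-time Brownian motion.
Lemma~\ref{L:key}(i) is a case of the Dambis--Dubins--Schwarz theorem \cite[Section~V.1]{RY}, and we prove it by the exponential martingale argument of Kunita and Watanabe \cite{KW}.
Reversing a stopped Girsanov transform is the standard route to uniqueness in law for equations with drift; see \cite[Proposition~5.3.10]{KS}.
The drift in our counterexample is Tsirelson's \cite{Ts}.

Section~\ref{S:2} fixes the setting and lists the textbook facts that we use.
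The Girsanov theorem and its uniqueness are proved in Section~\ref{S:3}, and Section~\ref{S:4} treats the market.
No result of \cite{ZC} enters any proof.
Theorem numbers in \cite{ZC} refer to the version dated November~8, 2026.

\section{Preliminaries}\label{S:2}

\subsection{Inverse subordinator}

Let $S$ be a strictly increasing subordinator with drift $\kappa$, L\'evy measure $\nu$ and Laplace exponent $\phi$.
Then $\kappa>0$ or $\nu$ is infinite, and in both cases $\phi(\lambda)\to\infty$ as $\lambda\to\infty$.
Fix $a\geq0$ and put
$$
L_t:=\inf\{u>0:S_u>t\},\qquad \ell_t:=L_{(t-a)^+},\qquad \tau_u:=a+S_u.
$$
The clock $\ell$ is continuous and increases from $0$ to $\infty$.
We have $\tau_u=\inf\{t:\ell_t>u\}$ and $\ell_{\tau_u}=u$.
Moreover, $\ell$ is constant on $[0,\tau_0]$, on each $[\tau_{u-},\tau_u]$ and on each $[t,\tau_{\ell_t}]$.

The following bound is known; see \cite[Theorem~2.1]{ZC} and the reference given there.

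\begin{lemma}\label{L:exp}
$\EE[e^{c\ell_t}]<\infty$ for all $c,t\geq0$.
\end{lemma}

\begin{proof}
By Markov's inequality, $\PP(\ell_t>u)\leq\PP(S_u\leq t)\leq e^{\lambda t-u\phi(\lambda)}$.
Choose $\lambda$ with $\phi(\lambda)>c$.
\end{proof}

\subsection{Sub-diffusions and filtrations}

Let $\Omega$ be the set of pairs $(B,S)$ of paths starting at zero, where $B$ is continuous with values in $\RR^d$, and $S$ is right-continuous, strictly increasing and unbounded.
With the $\sigma$-field $\sF$ generated by the coordinates, it is a standard Borel space.
Let $\PP$ be the product of Wiener measure and the law of the subordinator.
Set $X_t:=B_{\ell_t}$, so that $B_u=X_{\tau_u}$.
The \emph{natural filtration} $\FF=\{\sF_t\}$ and the \emph{enlarged filtration} $\wt\FF=\{\wt\sF_t\}$ are given by
$$
\sF_t:=\sigma(X_s,\ell_s;\,s\leq t),\qquad
\wt\sF_t:=\sigma(S)\vee\sF_t=\sigma(B_{\cdot\wedge\ell_t},S).
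$$
Each of them generates $\sF$, and $\wt\sF_0=\sigma(S)$.
Given $S$, the process $X$ is a Brownian motion run by a deterministic clock.
Hence $X$ is a continuous $\wt\FF$-martingale with $\langle X^i,X^j\rangle=\delta_{ij}\ell$.

\begin{remark}
The filtrations $\{\sF^{a,\prime}_t\}$ and $\{\wt\sF^a_t\}$ of \cite{ZC} are the augmentations of $\FF$ and $\wt\FF$, because $\ell=\langle X^1\rangle$.
A process that is progressive for the augmented filtration agrees $d\ell\,d\PP$-a.e.\ with one that is progressive for $\FF$, so we lose no integrands.
Equivalence of measures on $\sF_t$ or $\wt\sF_t$ has to be understood before completion.
Indeed, for a constant drift $b\neq0$ the measure $\QQ^*$ below is singular to $\PP$ on $\sF$.
\end{remark}

For completeness we include the usual extension argument.

\begin{lemma}\label{L:ext}
If $M\geq0$ is an $\wt\FF$-martingale under $\PP$ with mean one, then exactly one probability measure $\QQ$ on $\sF$ satisfies $d\QQ=M_t\,d\PP$ on every $\wt\sF_t$.
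\end{lemma}

\begin{proof}
The $\sigma$-field $\wt\sF_n$ is generated by $\pi_n:=(B_{\cdot\wedge\ell_n},S)\in\Omega$.
The laws of $(\pi_1,\dots,\pi_n)$ under $M_n\,d\PP$ are consistent.
Kolmogorov's extension theorem thus gives a random sequence of stopped paths, each extending the previous one.
Since $\ell_n\to\infty$, they are the pieces of one element of $\Omega$, and we take $\QQ$ to be its law.
It is unique because the $\wt\sF_n$ generate $\sF$.
\end{proof}

\subsection{Continuous martingales}\label{S:2.3}

Stochastic calculus under a given measure is done in the usual augmentation for that measure, and we choose versions adapted to the uncompleted filtration.
Brackets and stochastic integrals are limits in probability of finite sums.
So those built from $\FF$-progressive processes do not depend on whether $\FF$ or $\wt\FF$ is used.
They are also unchanged when $\PP$ is replaced by a measure that is absolutely continuous on every $\sF_t$.

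Let $N$ be a continuous local martingale under $\QQ$ with $N_0=0$, and write $\sE(N):=\exp(N-\frac12\langle N\rangle)$.
Besides It\^o's formula and optional stopping, we use the following facts from \cite{RY}.
\begin{enumerate}
\item[(a)] Almost surely, $N$ is constant on every interval on which $\langle N\rangle$ is constant \cite[Proposition~IV.1.13]{RY}.
\item[(b)] (Novikov) If $\EE^\QQ\exp(\frac12\langle N\rangle_t)<\infty$ for all $t$, then $\sE(N)$ is a martingale.
It is uniformly integrable if $\langle N\rangle_\infty$ is bounded \cite[Proposition~VIII.1.15]{RY}.
\item[(c)] (Girsanov) Suppose that the probability measure $\QQ'$ has density process $\sE(N)$ with respect to $\QQ$.
If $W$ is a continuous $\QQ$-local martingale, then $W-\langle W,N\rangle$ is a $\QQ'$-local martingale, and brackets are unchanged \cite[Theorems~VIII.1.4 and~VIII.1.7]{RY}.
\end{enumerate}

\section{Girsanov transform for sub-diffusions}\label{S:3}

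Let $\QQ$ be a probability measure on $\sF$.
We call $(W,\QQ)$ a \emph{standard pair} if $W$ is an $\RR^d$-valued continuous $\wt\FF$-local martingale under $\QQ$ and
$$
W_0=0,\qquad \langle W^i,W^j\rangle=\delta_{ij}\ell,\qquad \QQ=\PP\ \text{ on }\wt\sF_0=\sigma(S).
$$
For example, $(X,\PP)$ is a standard pair.
Both existence and uniqueness will follow from the next lemma.

\begin{lemma}\label{L:key}
Let $(W,\QQ)$ be a standard pair.
\begin{enumerate}
\item[\rm(i)] Under $\QQ$, the process $Z_u:=W_{\tau_u}$ is a standard Brownian motion for $\{\wt\sF_{\tau_u}\}$, the law of $(Z,S)$ is $\PP$, and $W=Z_\ell$.
In particular, $(W,\ell)$ has the law that $(X,\ell)$ has under $\PP$.
\item[\rm(ii)] If a probability measure $\QQ'$ has $\wt\FF$-density process $\sE(-\int h\cdot dW)$ with respect to $\QQ$, then $(W+\int h\,d\ell,\,\QQ')$ is a standard pair.
\end{enumerate}
\end{lemma}

\begin{proof}
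(i) By (a), $W$ is constant wherever $\ell$ is.
So $Z$ is continuous, $Z_0=0$ and $Z_{\ell_t}=W_t$.
For $\xi\in\RR^d$, the local martingale $\exp(i\xi\cdot W_t+\frac12|\xi|^2\ell_t)$ is bounded on $[0,\tau_v]$.
Optional stopping gives
$$
\EE^\QQ\big[e^{i\xi\cdot(Z_v-Z_u)}\mid\wt\sF_{\tau_u}\big]=e^{-|\xi|^2(v-u)/2},\qquad 0\leq u\leq v.
$$
Thus $Z$ is a Brownian motion for $\{\wt\sF_{\tau_u}\}$, and so is independent of $\wt\sF_0=\sigma(S)$.
By assumption, $S$ has its original law.

(ii) The density equals one at time zero, so $\QQ'=\QQ=\PP$ on $\wt\sF_0$.
The rest is (c).
\end{proof}

\subsection{Structure-preserving Girsanov transform}

From now on, $b$ is an $\RR^d$-valued $\FF$-progressive process such that
\begin{equation}\label{e:Nov}
\EE\exp\Big(\frac12\int_0^t|b_s|^2\,d\ell_s\Big)<\infty\quad\text{for all }t>0,
\end{equation}
and
$$
M_t:=\exp\Big(-\int_0^t b_s\cdot dX_s-\frac12\int_0^t|b_s|^2\,d\ell_s\Big),\qquad
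Y_t:=X_t+\int_0^t b_s\,d\ell_s.
$$
The following is \cite[Theorem~3.1]{ZC}.

\begin{theorem}\label{T:G}
The process $M$ is a continuous $\wt\FF$-martingale, and there is a unique probability measure $\QQ^*$ on $\sF$ with $d\QQ^*=M_t\,d\PP$ on every $\wt\sF_t$.
Under $\QQ^*$:
\begin{enumerate}
\item[\rm(i)] $Z_u:=B_u+\int_0^{\tau_u}b_s\,d\ell_s$ is a standard Brownian motion on $\RR^d$ for $\{\wt\sF_{\tau_u}\}$;
\item[\rm(ii)] $S$ is independent of $Z$ and is a subordinator with drift $\kappa$ and L\'evy measure $\nu$;
\item[\rm(iii)] $Y=Z_\ell$ is a square-integrable $\wt\FF$-martingale, and it has the law that $X$ has under $\PP$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (b), $M$ is a martingale, and Lemma~\ref{L:ext} gives $\QQ^*$.
By Lemma~\ref{L:key}(ii) applied to $(X,\PP)$, the pair $(Y,\QQ^*)$ is standard.
Since $Z_u=Y_{\tau_u}$, Lemma~\ref{L:key}(i) gives (i), (ii) and the law of $Y$.
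Finally, $\EE^{\QQ^*}\langle Y^i\rangle_t=\EE[\ell_t]<\infty$, so $Y$ is a square-integrable martingale.
\end{proof}

\subsection{Uniqueness and equivalent martingale measures}

The next theorem contains \cite[Theorem~3.8]{ZC}.
It asks only for absolute continuity, and only on the natural filtration.

\begin{theorem}\label{T:U}
Let $\QQ$ be a probability measure on $\sF$ with $\QQ\ll\PP$ on every $\sF_t$, under which $Y$ is an $\wt\FF$-local martingale.
Then the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\QQ=\QQ^*$;
\item[\rm(ii)] the law of $Y$ under $\QQ$ is that of $X$ under $\PP$;
\item[\rm(iii)] $S$ has the same law under $\QQ$ and $\PP$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{T:G} shows that (i) implies (ii).
Under $\QQ$ we have $\langle Y^i,Y^j\rangle=\delta_{ij}\ell$.
So the law of $Y$ determines that of $\ell$, and hence that of $S$.
Thus (ii) implies (iii).

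Assume (iii), so that $(Y,\QQ)$ is a standard pair.
Let $T_n:=\inf\{t:\int_0^t|b_s|^2\,d\ell_s\geq n\}$, which tends to infinity $\QQ$-a.s., and put
$$
N^n_t:=\sE\Big(\int_0^{\cdot\wedge T_n}b_s\cdot dY_s\Big)_t,\qquad
X^n_t:=Y_t-\int_0^{t\wedge T_n}b_s\,d\ell_s.
$$
On $[0,T_n]$ we have $N^n=1/M$ and $X^n=X$.
By (b), $d\QQ_n:=N^n_\infty\,d\QQ$ is a probability measure.
By Lemma~\ref{L:key}, $(X^n,\QQ_n)$ is a standard pair, and so $(X^n,\ell)$ has under $\QQ_n$ the law of $(X,\ell)$ under $\PP$.
Each $A\in\sF_t$ has the form $\{(X,\ell)|_{[0,t]}\in\Gamma\}$, and therefore
$$
\EE^\QQ\big[M_t^{-1};\,A\cap\{T_n>t\}\big]
=\QQ_n\big(A\cap\{T_n>t\}\big)
\leq\QQ_n\big((X^n,\ell)|_{[0,t]}\in\Gamma\big)=\PP(A).
$$
Letting $n\to\infty$ gives $M_t^{-1}\,d\QQ\leq d\PP$ on $\sF_t$.
As $M_t$ is $\sF_t$-measurable, this says that $\QQ\leq\QQ^*$ on $\sF_t$.
Both measures have mass one, so they agree on every $\sF_t$, and hence on $\sF$.
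\end{proof}

We also recover \cite[Theorem~3.7]{ZC}.

\begin{corollary}
Let $\QQ$ be a probability measure equivalent to $\PP$ on every $\wt\sF_t$.
Then $Y$ is an $\wt\FF$-local martingale under $\QQ$ if and only if $d\QQ=K\,d\QQ^*$ for some $\sigma(S)$-measurable $K>0$ with $\EE[K]=1$.
\end{corollary}

\begin{proof}
An $\wt\sF_0$-measurable density preserves bounded martingales, and so preserves the local martingale property of $Y$.
This proves sufficiency.
For necessity, let $K$ be the density of $\QQ$ with respect to $\PP$ on $\sigma(S)$, and apply Theorem~\ref{T:U} to $K^{-1}\,d\QQ$.
\end{proof}

\begin{remark}
The L\'evy property of $S$ was used in this section only to know that $\EE[\ell_t]<\infty$.
Apart from the description of the law of $S$, the results hold for any law on the paths $S$ under which $\ell_t$ is integrable.
\end{remark}

\section{Spot market}\label{S:4}

\subsection{Sub-diffusion model for stock prices}

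The market of \cite{ZC} has a bond with price $A_t=\exp(\int_0^t r(s)\,ds)$ and $d$ stocks with prices
$$
d\sS^i_t=\sS^i_t\Big(r(t)\,dt+\bar\mu_i(t)\,d\ell_t+\sum_{j=1}^d\sigma_{ij}(t)\,dX^j_t\Big),\qquad \sS^i_0>0.
$$
Here $r$, $\bar\mu$ and $\sigma$ are bounded and $\FF$-progressive, and $\xi\cdot\sigma(t)\xi\geq\lambda|\xi|^2$ for a constant $\lambda>0$.
Then $b:=\sigma^{-1}\bar\mu$ is bounded, so \eqref{e:Nov} holds by Lemma~\ref{L:exp}.
Let $Y$ and $\QQ^*$ correspond to this $b$.
The discounted prices $\wh\sS:=A^{-1}\sS$ satisfy
\begin{equation}\label{e:price}
\wh\sS^i=\sS^i_0\,\sE\Big(\sum_{j=1}^d\int\sigma_{ij}\,dY^j\Big),\qquad
dY^j=\sum_{i=1}^d(\sigma^{-1})_{ji}\,\frac{d\wh\sS^i}{\wh\sS^i}.
\end{equation}

Let $\sC_1$ be the set of probability measures that are equivalent to $\PP$ on every $\sF_t$ and make $\wh\sS$ an $\FF$-local martingale.
Define $\sC_2$ in the same way with $\wt\FF$ in place of $\FF$.

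\subsection{Sub-diffusion equivalent martingale measure}

The following is \cite[Theorem~4.2]{ZC}.

\begin{theorem}\label{T:market}
For $k=1$ and for $k=2$, the measure $\QQ^*$ is the only element of $\sC_k$ under which $\wh\sS$ is an $\wt\FF$-martingale and its driving process $Y$ has the law of $X$ under $\PP$.
\end{theorem}

\begin{proof}
Since $M>0$, the measure $\QQ^*$ is equivalent to $\PP$ on every $\wt\sF_t$.
Under $\QQ^*$, the process $Y$ has the required law, and $\ell$ keeps its law.
So \eqref{e:price}, (b) and Lemma~\ref{L:exp} show that $\wh\sS$ is an $\wt\FF$-martingale.
Being $\FF$-adapted, it is also an $\FF$-martingale, and thus $\QQ^*\in\sC_1\cap\sC_2$.

If $\QQ\in\sC_k$ has the two stated properties, then $Y$ is an $\wt\FF$-local martingale under $\QQ$ by the second formula in \eqref{e:price}.
Hence $\QQ=\QQ^*$ by Theorem~\ref{T:U}.
\end{proof}

\subsection{Uniqueness in the natural filtration}\label{S:4.3}

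We finally ask whether $\wt\FF$ can be replaced by $\FF$ in Theorems~\ref{T:U} and~\ref{T:market}.
Let $b$ be any process as in Section~\ref{S:3}.
Let $\sD$ be the set of probability measures that are equivalent to $\PP$ on every $\sF_t$ and under which $Y$ is an $\FF$-local martingale with the law of $X$ under $\PP$.
Theorem~3.12 of \cite{ZC} states that $\sD=\{\QQ^*\}$.
This holds when $\nu=0$, since then $S$ is deterministic and Theorem~\ref{T:U} applies.
Otherwise the answer depends on the $\sigma$-fields $\sY_t:=\sigma(Y_s,\ell_s;\,s\leq t)\subset\sF_t$.

\begin{theorem}\label{T:nat}
Suppose that $\nu\neq0$.
Then $\sD=\{\QQ^*\}$ if and only if
\begin{equation}\label{e:inn}
\sY_t=\sF_t\ \text{ up to $\PP$-null sets, for every }t\geq0.
\end{equation}
\end{theorem}

\begin{proof}
We have $\QQ^*\in\sD$ by Theorem~\ref{T:G}.
As $\ell=\langle Y^1\rangle$, all measures in $\sD$ give $(Y,\ell)$ the same law, so they agree on each $\sY_t$.
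Thus \eqref{e:inn} is sufficient.

Suppose that \eqref{e:inn} fails at $t$, and write $\EE^*$ for expectation under $\QQ^*$.
Choose $A\in\sF_t$ such that $U:=\1_A-\QQ^*(A\mid\sY_t)$ is not a.s.\ zero.
Since $\nu\neq0$, there is a Borel function $g$ with $|g|\leq\frac12$, $\EE[g(S_1)]=0$ and $\EE[g(S_1)^2]>0$.
Put
$$
V:=g(S_{\ell_t+1}-S_{\ell_t}),\qquad d\QQ:=(1+UV)\,d\QQ^*.
$$
We show that $\QQ\in\sD\setminus\{\QQ^*\}$.
Because $M_t$ is $\sF_t$-measurable and $B$ is independent of $S$ under $\PP$, every bounded $\sigma(S)$-measurable $G$ satisfies
\begin{equation}\label{e:cond}
\EE^*[G\mid\sF_t]=\EE[G\mid\sF_t]=\EE[G\mid\ell_s,\,s\leq t].
\end{equation}
By \eqref{e:cond} and the strong Markov property of $S$ at $\ell_t$, the variable $V$ is independent of $\sF_t$ under $\QQ^*$ and has the law of $g(S_1)$.
Hence $\QQ$ is a probability measure, equivalent to $\QQ^*$ but different from it, and $\QQ=\QQ^*$ on $\sF_t$.
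So $Y$ is an $\FF$-martingale on $[0,t]$ under $\QQ$.
It is also one on $[t,\infty)$, since the density $1+UV$ is bounded and $\wt\sF_t$-measurable.

It remains to find the law of $Y$.
The right side of \eqref{e:cond} is $\sY_t$-measurable, so $\EE^*[U\mid\sY_t\vee\sigma(S)]=0$.
By Theorem~\ref{T:G}(i), $Z_{\ell_t+\cdot}-Z_{\ell_t}$ is independent of $\wt\sF_t$ under $\QQ^*$.
Together with $\sY_t\vee\sigma(S)$, this process generates $\sigma(Y,S)$.
Therefore $\EE^*[UV\mid Y,S]=V\,\EE^*[U\mid Y,S]=0$, and $Y$ has the same law under $\QQ$ and $\QQ^*$.
\end{proof}

Condition \eqref{e:inn} holds if $b$ is adapted to the clock $\ell$, because $X=Y-\int b\,d\ell$.
This covers deterministic coefficients.
It can fail for a bounded $b$, as Tsirelson's drift \cite{Ts} shows.
The computation below is the standard one; compare \cite[Section~IX.3]{RY}.

\begin{example}
Let $d=1$ and $\nu\neq0$, and write $\fr(x)$ for the fractional part of $x$.
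For $k\geq0$, put $u_k:=2^{-k}$ and $\eta_k:=2^{k+1}(B_{u_k}-B_{u_{k+1}})$.
Define
$$
b_t:=-\sum_{k\geq0}\fr(\eta_{k+1})\,\1_{\{u_{k+1}<\ell_t\leq u_k\}}.
$$
Then $|b|\leq1$, and $b$ is $\FF$-progressive because $B_u=X_{\tau_u}$.
Under $\QQ^*$, the variable
$$
\zeta_k:=2^{k+1}(Z_{u_k}-Z_{u_{k+1}})=\eta_k-\fr(\eta_{k+1})
$$
is centered Gaussian with variance $2^{k+1}$.
Let $\sZ_k:=\sigma(S)\vee\sigma(Z_v-Z_{u_k};\,v\geq u_k)$.
By Theorem~\ref{T:G}(i), $\zeta_k$ is independent of $\sZ_k\vee\sigma(\eta_{k+1})$.
Since $\eta_0\equiv\zeta_0+\dots+\zeta_k+\eta_{k+1}$ modulo $1$, and $\zeta_0,\dots,\zeta_{k-1}$ are $\sZ_k$-measurable,
$$
\big|\EE^*[e^{2\pi i\eta_0}\mid\sZ_k]\big|\leq\big|\EE^*[e^{2\pi i\zeta_k}]\big|=\exp(-2^{k+2}\pi^2).
$$
Letting $k\to\infty$ gives $\EE^*[e^{2\pi i\eta_0}\mid Z,S]=0$.
So $\eta_0$ is not $\QQ^*$-a.s.\ a function of $(Y,\ell)$, and \eqref{e:inn} fails.
By Theorem~\ref{T:nat}, $\sD\neq\{\QQ^*\}$.
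Taking $r=0$, $\sigma=1$ and $\bar\mu=b$, we get a market in which two different measures of $\sC_1$ give $Y$ the law of the original sub-diffusion.
\end{example}

\begin{remark}
The proof of \cite[Theorem~3.12]{ZC} uses the Markov property of $Y$, paired with the overshoot of $S$, relative to the filtration of $X$.
Equality of laws gives this property only relative to the filtration of that pair, and the example shows that the difference matters.
The case $\sC_1$ of \cite[Theorem~4.2]{ZC} is deduced there from Theorem~3.12.
That case is nevertheless true as stated, by Theorem~\ref{T:market}.
\end{remark}

\end{document}
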